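\documentclass{iopart}
\usepackage{amssymb}
\usepackage{amsbsy}

\newcommand{\bds}{\boldsymbol}
\newcommand{\add}{a_{\rm dd}}
\newcommand{\cdd}{C_{\rm dd}}
\newcommand{\bk}{{\bds k}}
\newcommand{\bq}{{\bds q}}
\newcommand{\bka}{{\bds\kappa}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cH}{{\cal H}}

\eqnobysec

\begin{document}

\title{A stable dipolar supersolid in mean-field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article shows that the roton instability of a single-component dipolar Bose-Einstein condensate can end in a stable supersolid within mean-field theory, with no quantum-fluctuation or three-body term. For every oblique orientation of the dipoles, and every scattering length at which a uniform film can have a roton instability, we construct a one-dimensional trap (a lattice between two walls) in which stripes appear continuously at threshold. The stripes solve the three-dimensional Gross-Pitaevskii equation, and we prove that they are stable against small perturbations of all wavelengths. Purely dipolar gases are included. We also prove that the onset of stripes is always subcritical if the transverse profile is frozen, as it is in the quasi-two-dimensional approximation.
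\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Rotons and supersolids}

A condensate whose particles interact over a finite distance can develop a periodic density and still remain superfluid. This possibility goes back to Gross~\cite{gross}, and its link with a roton minimum in the excitation spectrum was worked out by Pomeau and Rica~\cite{pomeau}. Dipolar gases offer a natural setting for it. Santos, Shlyapnikov and Lewenstein found that a dipolar condensate confined in one direction has a roton whose energy can be lowered to zero~\cite{santos}, and the roton mode has since been observed~\cite{chomaz18}.

What happens once the roton has gone soft? The review by Lahaye \emph{et al.}~\cite[section 5.6]{lahaye} reports that the condensate collapses locally and that no supersolid forms. The evidence came from mean-field calculations in harmonic traps~\cite{komineas,dutta}. In particular, Komineas and Cooper searched numerically for stable or metastable supersolids of an infinite quasi-two-dimensional gas and found none. The same review~\cite[section 9.8]{lahaye} also records a conjecture of Wang and Demler~\cite{wang}: supersolids should be more stable in a stack of layers, where the roton wavelength greatly exceeds the width of one layer.

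\subsection{Stabilization mechanisms}

Dipolar supersolids have since been produced~\cite{tanzi,boettcher,chomaz19}, and their existence is attributed to physics outside the Gross-Pitaevskii equation (GPE). The known ways to arrest the collapse of a dilute dipolar gas after the roton instability are the following.
\begin{itemize}
\item \emph{Quantum fluctuations.} The Lee-Huang-Yang term~\cite{lima,waechtler} adds a repulsion that grows faster with density than the mean field does. It underlies the present theory of single-component supersolids~\cite{chomaz23}, including the stripe states of tilted dipoles~\cite{tiltlima,cook,chandra}.
\item \emph{Three-body repulsion}, proposed by Lu, Li, Petrov and Shlyapnikov~\cite{lu}.
\item \emph{A second species.} Binary mixtures have supersolids at the mean-field level~\cite{bland,li}, as do Bose-Fermi mixtures~\cite{lahaye}.
\end{itemize}
The single-component GPE is known to have structured ground states in finite traps~\cite{ronen,koeberle} and soliton crystals in arrays of disconnected tubes~\cite{lakomy}. Lewin and Nam have proved that translation symmetry can be broken in the GPE~\cite{lewin}, for a class of stable interactions which does not contain the dipolar one in the roton regime. To our knowledge, no stable supersolid of the single-component dipolar GPE has been found, by any method, in an extended film.

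We prove here that such states exist. They occur in a stack of coupled layers, and so they confirm the expectation of~\cite{wang} for tilted dipoles. That a tilt favours a density wave, by breaking the rotational symmetry of the roton, was pointed out in~\cite{fedorov}.

Section~\ref{sec:model} sets up the model, states the result, and reduces it to two conditions on the uniform film. Section~\ref{sec:thin} shows why a thin film fails the second condition. In section~\ref{sec:layered} we build a film that satisfies both, and in section~\ref{sec:stripes} we deduce the existence and stability of the stripes. Two limiting procedures are justified in the appendices.

\section{Gross-Pitaevskii theory of a dipolar film}\label{sec:model}

\subsection{Model}

We set $\hbar=m=1$. The gas is free in the $(x,y)$ plane. Along $z$ it is held in a bounded interval $J$ by hard walls, on which $\psi=0$, and it feels a bounded potential $V(z)$. The dipoles point along ${\bds e}=(\sin\alpha,0,\cos\alpha)$, with $0<\alpha<\pi/2$, and we write $t=\tan\alpha$. At wavevector ${\bds K}=(\bk,p)$, with $\bk$ in the plane, the interaction is
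\begin{equation}
4\pi a+\cdd\left[\frac{({\bds K}\cdot{\bds e})^2}{K^2}-\frac13\right],\qquad \cdd=12\pi\add>0,
\end{equation}
where $a$ is the scattering length. Its value for ${\bds K}$ along $z$ is $g_0=4\pi[a+\add(3\cos^2\alpha-1)]$. When $g_0>0$ we absorb this constant into $\psi$, so that the density is $|\psi|^2/g_0$. The stationary GPE is then
\begin{equation}
-\frac12\triangle\psi+\left(V-\mu+U|\psi|^2\right)\psi=0,\qquad U=1-\beta W,
\label{eq:gpe}
\end{equation}
with $\beta=\cdd\cos^2\alpha/g_0$. On a function $f(z)\rme^{\rmi(k_xx+k_yy)}$, the operator $W$ acts as a convolution $W_{\bk}$ in $z$, whose symbol and kernel are
\begin{equation}
1-\frac{(p+tk_x)^2}{k^2+p^2}
\qquad{\rm and}\qquad
\frac{(k-\rmi tk_x\,{\rm sgn}\,z)^2}{2k}\,\rme^{-k|z|}.
\label{eq:W}
\end{equation}
The symbol is bounded. On $L^2(J)$ the operator $W_{\bk}$ is compact, has norm $O(k)$ at small $k$, and vanishes at $\bk=0$. We put $U_{\bk}=1-\beta W_{\bk}$.

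A stable film can run into a roton instability only if
\begin{equation}
\add(1-3\cos^2\alpha)<a<\add,\qquad\mbox{that is,}\qquad 1<\beta<\infty.
\label{eq:range}
\end{equation}
Indeed, for $a\geqslant\add$ the interaction is non-negative and there is no instability. For $g_0\leqslant0$ every film is already unstable to long waves along $y$: by (\ref{eq:W}), such a wave gains a dipolar energy of order $k$ and costs a kinetic energy of order $k^2$.

\subsection{Stability. Main result}

Solutions of (\ref{eq:gpe}) are stationary points of the grand potential $\Omega=E-\mu N$. Around a real solution, a perturbation $u_1+\rmi u_2$ changes $\Omega$ at second order by $\int(u_1L_+u_1+u_2L_-u_2)$, where
\begin{equation}
L_-=-\frac12\triangle+V-\mu+(U\psi^2),\qquad L_+=L_-+2\psi U\psi .
\end{equation}
We call $\psi$ \emph{stable} if $L_+\geqslant0$ and $L_-\geqslant0$ on $L^2(\mathbb R^2\times J)$. The squared Bogoliubov frequencies are the eigenvalues of $L_-L_+$, so a stable state has only real frequencies. The energy is unbounded below for $a<\add$~\cite{bao}. As for any mean-field dipolar condensate in this regime, stability therefore means local stability.

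\paragraph{Theorem ---}
{\it Let $0<\alpha<\pi/2$, and let $a_*$ be any scattering length in the range (\ref{eq:range}). There are an interval $J$, a bounded potential $V(z)$, a chemical potential $\mu$ and a wavenumber $k_0>0$ with the following properties.
\begin{enumerate}
\item The GPE has a positive solution that is uniform in the plane. It is stable for $a\geqslant a_*$. At $a=a_*$ its roton energy vanishes at $\bk=\pm k_0{\bds e}_x$, and for smaller $a$ in (\ref{eq:range}) it is dynamically unstable.
\item For every $a<a_*$ close enough to $a_*$, the GPE has a positive solution that is independent of $y$ and has period $2\pi/k_0$ in $x$. Its modulation grows as $\sqrt{a_*-a}$, and its grand potential per unit area is below that of the uniform film.
\item This stripe state is stable and has a non-zero superfluid fraction across the stripes. In every periodic box commensurate with it, it is a strict local minimum of $\Omega$, up to a phase and a translation.
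\end{enumerate}
Moreover, after an arbitrarily small change of $V$, the film is roton-unstable and a stripe state with the properties (iii) exists at exactly $a=a_*$.}

\medskip
The theorem covers the whole range (\ref{eq:range}). In particular it applies to a purely dipolar gas, $a=0$, at any non-zero tilt below the magic angle of $54.7^\circ$.

\subsection{Uniform film. Expansion of the energy}

It is convenient to choose the profile of the film first. Let $\psi_0(z)$ be positive inside $J$ and vanish linearly at the walls, with $\psi_0''/\psi_0$ bounded. Put $n=\psi_0^2$ and
\begin{equation}
V-\mu=\frac{\psi_0''}{2\psi_0}-n .
\label{eq:V}
\end{equation}
Since $W_0=0$, the function $\psi_0$ solves (\ref{eq:gpe}) for every $\beta$.

Below, $\langle\cdots\rangle$ denotes the integral over $z$ averaged over the plane, while $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2$ in $z$. Write $\psi=\psi_0(1+v)$ with $v$ real, and let $\eta=2v+v^2$ be the relative change of density. An integration by parts gives the exact excess grand potential per unit area,
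\begin{equation}
\cE[v]=\frac12\left\langle n|\nabla v|^2\right\rangle+\frac12\left\langle n\eta\,U\,n\eta\right\rangle=\cE_2[v]+\cE_3[v]+\cE_4[v],
\label{eq:E}
\end{equation}
where $\cE_j$ is of degree $j$ in $v$. For a Fourier component of $v$ with profile $f(z)$, the quadratic part is
\begin{equation}
Q_{\bk}[f]=\frac12\int n\left(|f'|^2+k^2|f|^2\right)\rmd z+2\,(nf,U_{\bk}\,nf).
\label{eq:Q}
\end{equation}
This is the quadratic form of $L_+$ for the film. It is defined for $\int n(|f'|^2+|f|^2)<\infty$, which by Hardy's inequality means $\psi_0f\in H^1_0(J)$. We shall need two conditions.

\paragraph{Roton condition (R) ---}
There are a vector $\bk_0=k_0{\bds e}_x\neq0$ and a constant $c>0$ such that, for all $\bk$ and $f$,
\begin{equation}
\fl Q_{\bk}[f]\geqslant c\,\min\left(1,|\bk-\bk_0|^2,|\bk+\bk_0|^2\right)\int n\left[|f'|^2+(1+k^2)|f|^2\right]\rmd z ,
\label{eq:R}
\end{equation}
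and the null space of $Q_{\bk_0}$ is spanned by a single function $f_0$. In words, the film is at threshold, with a single pair of non-degenerate rotons.

\paragraph{Landau condition (L) ---}
Let $v_1=f_0\rme^{\rmi k_0x}+{\rm c.c.}$, and let $w$ contain only the harmonics $0$ and $\pm2k_0$. The expansion of $\cE[Av_1+A^2w]$ starts at order $A^4$. We require its lowest possible coefficient to be positive:
\begin{equation}
\Gamma\equiv\min_w\left\{\cE_2[w]+\cE_3'[v_1]\,w+\cE_4[v_1]\right\}>0 ,
\label{eq:Gamma}
\end{equation}
where $\cE_3'$ is the derivative of $\cE_3$.

\medskip
One can equally compute $\Gamma$ by expanding in $\eta$, as we shall do for the models in which the kinetic energy takes the form $|\nabla\eta|^2/(1+\eta)$. Indeed $\eta=2Av_1+A^2(2w+v_1^2)+O(A^3)$. The second term is just a new choice of $w$, and the $O(A^3)$ terms do not contribute at order $A^4$ because $v_1$ is a null vector of $\cE_2$.

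\section{Thin film. Subcritical stripes}\label{sec:thin}

We first show that (L) always fails if the transverse profile is frozen. This section is not needed for the theorem, but it indicates what has to be changed.

Let the density be $\rho\,n(z)[1+\eta(x,y)]$, with an arbitrary fixed profile normalized to $\int n=1$. The effective interaction is
\begin{equation}
(n,U_{\bk}n)=\|n\|^2-\beta\,(k^2-t^2k_x^2)\int\frac{|\hat n(p)|^2}{k^2+p^2}\,\frac{\rmd p}{2\pi}.
\end{equation}
At given $k$ it is lowest for $\bk$ along $y$. In this direction, and in units of $\rho/8$, a Fourier component of $\eta$ with $k^2=s$ has the stiffness
\begin{equation}
\Lambda(s)=s+4\rho\,(n,U_{\bk}n)=s+{\rm const}+\int\frac{\rmd\sigma(p)}{s+p^2},
\end{equation}
where $\rmd\sigma=4\rho\beta p^2|\hat n|^2\rmd p/2\pi$ is a positive measure. At the roton threshold $\Lambda(s_0)=\Lambda'(s_0)=0$, and these two equations give
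\begin{equation}
\fl \Lambda(s)=(s-s_0)^2\int\frac{\rmd\sigma(p)}{(s+p^2)(s_0+p^2)^2},\qquad\int\frac{\rmd\sigma(p)}{(s_0+p^2)^2}=1 .
\end{equation}
The stiffness of the second harmonic therefore obeys
\begin{equation}
0<\Lambda(4s_0)<\frac94\,s_0 .
\label{eq:94}
\end{equation}
Now take $\eta=2A\cos\phi+2A^2w\cos2\phi$, with $\phi=\sqrt{s_0}\,y$. Expanding the kinetic energy $|\nabla\eta|^2/(1+\eta)$, one finds the coefficient of $A^4$,
\begin{equation}
2s_0-6s_0w+2\Lambda(4s_0)w^2 .
\end{equation}
Its minimum is $2s_0-9s_0^2/[2\Lambda(4s_0)]$, which is negative by (\ref{eq:94}). The stripes are thus subcritical for every profile, tilt and scattering length, in line with the numerical findings of~\cite{komineas}.

The culprit is the second harmonic, which is too soft. The bound (\ref{eq:94}) is approached when the roton wavelength is much shorter than the thickness of the film. In a thick film, moreover, the second harmonic is driven by the \emph{square} of the roton profile. This square is narrower than the profile itself and so costs more dipolar energy. A frozen profile misses this extra cost, and we now show that it can reverse the sign of $\Gamma$.

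\section{Layered film. Supercritical stripes}\label{sec:layered}

In this section we prove that \emph{for every $t>0$ and $\beta>1$ there is a film that satisfies} (R) \emph{and} (L).

\subsection{The trap}

Choose the unit of length so that the bulk of the film is $I=(0,\pi)$. Let $\pi/d$ be a large integer, and let $J=(-d,\pi+d)$. Inside $I$ we take a stack of layers of spacing $d$ and mean density $\nu$,
\begin{equation}
n(z)=\nu P(z/d),\qquad P(s)=\frac{\rme^{\gamma\cos2\pi s}}{I_0(\gamma)},
\label{eq:profile}
\end{equation}
where $I_0$ is the modified Bessel function. In the two end intervals we take $n=\nu P(0)\cos^2(\pi s/2)$, where $sd$ is the distance to $I$. Then $\psi_0=\sqrt n$ is continuously differentiable, and the potential (\ref{eq:V}) is bounded. Inside $I$ it is a lattice,
\begin{equation}
V-\mu=\frac{\pi^2}{2d^2}\left(\gamma^2\sin^2\frac{2\pi z}{d}-2\gamma\cos\frac{2\pi z}{d}\right)-n(z),
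\end{equation}
and in the end intervals it equals $-\pi^2/8d^2-n$.

\subsection{Fine lattice. Effective flat film}

On scales larger than $d$, a lattice renormalizes the local coupling and the mass along $z$~\cite{kraemer}. Here the two factors are
\begin{equation}
F=\int_0^1P^2\,\rmd s=\frac{I_0(2\gamma)}{I_0(\gamma)^2},\qquad H=\int_0^1\frac{\rmd s}{P}=I_0(\gamma)^2 .
\end{equation}
As $d\to0$, the functional (\ref{eq:E}) becomes that of a flat film on $I$, with no boundary condition on $v$:
\begin{equation}
\cE_{\rm flat}=\frac\nu2\left\langle v_x^2+v_y^2+H^{-1}v_z^2\right\rangle+\frac{\nu^2}2\left\langle\eta\,(F-\beta W)\,\eta\right\rangle .
\label{eq:flat}
\end{equation}
We prove in~\ref{app:lattice} that, if (\ref{eq:flat}) satisfies (R) and (L), then so does the layered film for all small $d$, at a slightly adjusted $\nu$.

The factor $F$ increases continuously from $1$ to $\infty$ with $\gamma$. For a small number $h>0$ we can therefore choose $\gamma$ so that
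\begin{equation}
F=\beta(1-h^2).
\end{equation}
As $h\to0$, the effective mass $H$ tends to a limit larger than one, because $\beta>1$. The lattice thus plays two roles. Through $F$ it leaves the bulk only weakly unstable, whatever the scattering length. Through $H$ it will select the direction of the roton.

Set $\lambda=4\nu\beta h^4$ and ${\bds D}=h(\partial_x,\partial_y,H^{-1/2}\partial_z)$. Then $\cE_{\rm flat}=(\nu/8h^2)\,\cG$, with
\begin{equation}
\cG[\eta]=\left\langle\frac{|{\bds D}\eta|^2}{1+\eta}\right\rangle+\lambda\left\langle\eta\left(\frac{1-W}{h^2}-1\right)\eta\right\rangle .
\label{eq:G}
\end{equation}

\subsection{Thick film. Roton minimum}

The cheapest density waves have fronts parallel to the dipoles. We therefore write a Fourier component of $\eta$ as
\begin{equation}
b(z)\exp\left\{\rmi\left[\kappa_x(x-tz)+\kappa_yy\right]/h\right\},
\end{equation}
with $\bka=h\bk$. Let $\hat b$ be the Fourier transform of $b$ extended by zero. The quadratic part of (\ref{eq:G}) is
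\begin{equation}
\fl G_{\bka}[b]=(\kappa^2-\lambda)\|b\|^2+\frac1H\|hb'-\rmi t\kappa_xb\|^2+\lambda\int\frac{p^2|\hat b(p)|^2}{\kappa^2+(hp-t\kappa_x)^2}\,\frac{\rmd p}{2\pi}.
\label{eq:Gk}
\end{equation}
Small $h$ means that the film is many roton wavelengths thick. In this limit the last term stays finite only if $b$ vanishes at both ends of $I$, and (\ref{eq:Gk}) becomes
\begin{equation}
G^0_{\bka}[b]=(T-\lambda)\|b\|^2+\frac\lambda S\|b'\|^2,\qquad b(0)=b(\pi)=0 .
\label{eq:G0}
\end{equation}
Here
\begin{equation}
\fl S=(1+t^2)\kappa_x^2+\kappa_y^2,\qquad T=\chi S+(1-\chi)\kappa_y^2,\qquad \chi=\frac{1+t^2/H}{1+t^2},
\end{equation}
with $H$ at its limiting value. Note that $\chi<1$, since $t\neq0$ and $H>1$. The limit $h\to0$, here and in the next subsection, is justified in~\ref{app:thick}.

The lowest mode of (\ref{eq:G0}) is $b=\sin z$, with eigenvalue $T-\lambda+\lambda/S$. For $\lambda=4\chi$ this eigenvalue equals
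\begin{equation}
\chi\,\frac{(S-2)^2}{S}+(1-\chi)\kappa_y^2 .
\label{eq:e0}
\end{equation}
It vanishes only at $\pm\bka_0$, where $\bka_0=\sqrt2\cos\alpha\;{\bds e}_x$, and these two minima are non-degenerate. This is condition (R). At the minima $S=2$ and $T=T_0\equiv2\chi$, so that $\lambda=2T_0$.

\subsection{Thick film. Landau coefficient}

Let $\phi=\kappa_0(x-tz)/h$, and take
\begin{equation}
\eta=2A\sin z\cos\phi+A^2\left[w_0(z)+2w_2(z)\cos2\phi\right].
\end{equation}
The component $w_0$ has a stiffness of order $h^{-2}$ and drops out. For the second harmonic $T=4T_0$ and $S=8$, so that
\begin{equation}
G^0_{2\bka_0}[w_2]=\frac{T_0}4\left(8\|w_2\|^2+\|w_2'\|^2\right).
\label{eq:second}
\end{equation}
The cubic and quartic terms come from the kinetic energy alone, as in section~\ref{sec:thin}. The Landau coefficient of $\cG$ thus tends to
\begin{eqnarray}
\Gamma^0&=&2T_0\|\sin^2z\|^2+\min_{w_2}\left\{2G^0_{2\bka_0}[w_2]-6T_0(\sin^2z,w_2)\right\}\nonumber\\
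&=&2T_0\left[\|\sin^2z\|^2-9\left(\sin^2z,(8-\partial_z^2)^{-1}\sin^2z\right)\right],
\label{eq:Gamma0}
\end{eqnarray}
where the inverse is taken with Dirichlet conditions.

The sign can now be read off. The lowest eigenvalue of $8-\partial_z^2$ is exactly $9$, with eigenfunction $\sin z$. A second harmonic with the same profile as the roton would therefore be marginal, which is the limiting case of (\ref{eq:94}). Since $\sin^2z$ is not proportional to $\sin z$, one has $\Gamma^0>0$.

The value is also explicit. One checks by differentiation that
\begin{equation}
(8-\partial_z^2)^{-1}\sin^2z=\frac1{16}-\frac{\cos2z}{24}-\frac{\cosh[\sqrt8(z-\pi/2)]}{48\cosh(\sqrt2\pi)} .
\end{equation}
The scalar product of this function with $\sin^2z$ is $\pi/24-\tanh(\sqrt2\pi)/(288\sqrt2)$. As $\|\sin^2z\|^2=3\pi/8$, the bulk terms in (\ref{eq:Gamma0}) cancel and only the contribution of the walls is left:
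\begin{equation}
\Gamma^0=\frac{T_0\tanh(\sqrt2\,\pi)}{16\sqrt2}>0 .
\end{equation}
We now fix $h$ small enough, and then $d$ small enough. By the two appendices, the resulting layered film satisfies (R) and (L).

\section{Stripe state. Existence and stability}\label{sec:stripes}

Consider any film that satisfies (R) and (L) at the value $\beta_*$ corresponding to $a_*$. We move away from threshold by replacing $U$ in (\ref{eq:E}) with $U^\tau=U+\tau U'$, in one of two ways.
\begin{itemize}
\item The choice $U'=-W$ means $\beta=\beta_*+\tau$. It describes a change of scattering length in a fixed trap, with $a_*-a\propto\tau$ for small $\tau$.
\item The choice $U'=U$ keeps $a=a_*$. It describes the film $\sqrt{1+\tau}\,\psi_0$ in the potential $V-\tau n$, after the factor $\sqrt{1+\tau}$ has been scaled out of $\psi$.
\end{itemize}
In both cases the relation $Q_{\bk_0}[f_0]=0$ implies
\begin{equation}
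r\equiv-2\,(nf_0,U'_{\bk_0}nf_0)>0 .
\end{equation}
For $\tau>0$ the operator $L_+$ of the film thus has a negative direction at $\bk_0$. Since $L_-$ is strictly positive at this wavevector, the film is dynamically unstable. On the other side, $Q_{\bk}$ is affine in $\beta$, positive at $\beta=0$ and non-negative at $\beta_*$, so the film is stable for $\beta\leqslant\beta_*$. This proves part (i) of the theorem.

For the stripes we use a Lyapunov-Schmidt reduction followed by a Bloch-wave analysis, as is done for rolls in pattern-forming systems~\cite{mielke}. One additional step is needed, because the dipolar interaction is not analytic at $\bk=0$.

\subsection{Bifurcation}

Let $X$ be the space of real functions $v(x,z)$ of period $2\pi/k_0$ in $x$, with the norm $\|v\|_X^2=\langle n(|\nabla v|^2+v^2)\rangle$. Since $U$ is bounded on $L^2$ and $H^1\subset L^4$, the functional $\cE$ is a continuous quartic polynomial on $X$. By (R), the null space $N$ of $\cE_2$ is spanned by
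\begin{equation}
v_{\rm c}=f_0\rme^{\rmi k_0x}+{\rm c.c.},\qquad v_{\rm s}=\rmi f_0\rme^{\rmi k_0x}+{\rm c.c.},
\end{equation}
and $\cE_2$ is coercive on the orthogonal complement $N^\perp$.

Write $v=(Af_0\rme^{\rmi k_0x}+{\rm c.c.})+w$, with $A$ complex and $w\in N^\perp$. The implicit function theorem solves the stationarity condition for $w$, analytically in $A$, $A^*$ and $\tau$. By translation invariance the remaining energy depends only on $|A|^2$ and $\tau$. By (\ref{eq:Gamma}) it is
\begin{equation}
\cE_{\rm red}=-2r\tau|A|^2+\Gamma|A|^4+O\left(\tau^2|A|^2+|\tau||A|^4+|A|^6\right).
\label{eq:red}
\end{equation}
Its non-trivial stationary points form a branch $\psi_A=\psi_0(1+v_A)$ of solutions of the GPE. The branch is analytic in the real parameter $A$, and along it
\begin{equation}
\tau=\frac\Gamma rA^2+O(A^4),\qquad \cE=-\Gamma A^4+O(A^6).
\end{equation}
Changing the sign of $A$ translates the solution by half a period and leaves $\tau$ unchanged.

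\subsection{Phase fluctuations}

Consider $L_-$ on one period cell. At $A=0$ its lowest eigenvalue is zero, simple and isolated. Along the branch its potential changes by $\Phi_A=U^\tau(\psi_A^2-n)$, which tends to zero in $L^2$. For small $A$ there is therefore exactly one eigenvalue near zero, and none below it. Since $L_-\psi_A=0$, the function $\psi_A$ is the ground state of $L_-$, and so it is strictly positive inside the slab. This completes the proof of (ii). On the infinite slab we then have
\begin{equation}
\int u^*L_-u=\frac12\int\psi_A^2\left|\nabla(u/\psi_A)\right|^2\geqslant0 .
\end{equation}

The superfluid fraction across the stripes is~\cite{leggett}
\begin{equation}
f_{\rm s}=\inf_\theta\,\left\langle\psi_A^2|{\bds e}_x+\nabla\theta|^2\right\rangle/\left\langle\psi_A^2\right\rangle ,
\end{equation}
with $\theta$ periodic. At each height $z$ the average of $|{\bds e}_x+\nabla\theta|^2$ is at least one, and $\psi_A$ is bounded below away from the walls. Hence $f_{\rm s}>0$.

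\subsection{Density fluctuations}

It remains to prove that $L_+\geqslant0$. By Bloch's theorem it suffices to take $u=\rme^{\rmi(q_xx+q_yy)}\psi_0v$, with $v$ in the complexification of $X$, $|q_x|\leqslant k_0/2$ and $q_y$ arbitrary. The quadratic form of $L_+$ is then
\begin{equation}
\fl \cQ_{A,\bq}[v]=\frac12\left\langle n|(\nabla+\rmi\bq)v|^2\right\rangle+\left\langle n\Phi_A|v|^2\right\rangle+2\sum_{j\in\mathbb Z}\left(s_j,U^\tau_{\bq+j\bk_0}s_j\right),
\label{eq:bloch}
\end{equation}
where $s_j(z)$ are the Fourier coefficients of $\psi_A\psi_0v$. Condition (R) and H\"older's inequality give, uniformly in $\bq$,
\begin{equation}
\fl \cQ_{0,\bq}[v]\geqslant c\min(1,q^2)\|v\|_X^2,\qquad\left|\cQ_{A,\bq}[v]-\cQ_{0,\bq}[v]\right|\leqslant C|A|\,\|v\|_X^2 .
\label{eq:far}
\end{equation}
Here and below, $c$ and $C$ denote positive constants. For any $q_1>0$, the form is therefore positive for all $q\geqslant q_1$ once $A$ is small. Only long wavelengths need more work.

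\paragraph{Removing the non-analytic term ---}
For small $\bq$, the only non-analytic term in (\ref{eq:bloch}) is the one with $j=0$. Given a small $\varepsilon>0$, we can choose $q_1$ so that $U^\tau_{\bq}\geqslant U^\tau_0-\varepsilon$ for $q\leqslant q_1$, because $\|W_{\bq}\|=O(q)$. Replacing $U^\tau_{\bq}$ by the number $U^\tau_0-\varepsilon$ in that term gives a form
\begin{equation}
\tilde\cQ_{A,\bq}\leqslant\cQ_{A,\bq}
\end{equation}
which is analytic in $(A,\bq,\varepsilon)$. It still obeys the first bound in (\ref{eq:far}), since the modified term is positive. The translation mode $\partial_xv_A$ is still a null vector at $\bq=0$, because for this mode $s_0$ is the average of $\psi_A\partial_x\psi_A$ over $x$, which vanishes.

\paragraph{Reduction to two modes ---}
For small $A$ and $\bq$, the form $\tilde\cQ$ is coercive on $N^\perp$. Its sign is thus that of the Hermitian $2\times2$ matrix $M(A,\bq)$ defined by
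\begin{equation}
\xi^\dagger M\xi=\min_{w\in N^\perp}\tilde\cQ_{A,\bq}[\xi_{\rm c}v_{\rm c}+\xi_{\rm s}v_{\rm s}+w].
\end{equation}
This matrix is analytic. It is even in $A$, because a translation by half a period reverses both $A$ and $\xi$. We can therefore write
\begin{equation}
\fl M(A,\bq)=M(0,\bq)+A^2Y(A,\bq),\qquad M(0,\bq)\geqslant cq^2,\qquad M(0,0)=0,
\end{equation}
with $Y$ analytic. Three facts control $Y$.
\begin{enumerate}
\item The translation mode has the component $Ak_0v_{\rm s}$ in $N$. Hence $Y_{\rm ss}(A,0)=Y_{\rm cs}(A,0)=0$, and in particular $Y_{\rm cs}=O(q)$.
\item The operator $L_+$ is real, so $M(A,-\bq)$ is the complex conjugate of $M(A,\bq)$. The real entry $Y_{\rm ss}$ is thus even in $\bq$, and $Y_{\rm ss}=O(q^2)$.
\item For $\varepsilon=0$ and $\bq=0$, the entry $M_{\rm cc}$ is half the second derivative of (\ref{eq:red}) with respect to real $A$, at fixed $\tau$. On the branch it equals $4\Gamma A^2+O(A^4)$. By continuity, $Y_{\rm cc}\geqslant2\Gamma$ when $\varepsilon$, $q$ and $A$ are small.
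\end{enumerate}
Fix first $\varepsilon$ and then $q_1$. For $q\leqslant q_1$ and small $A$ we obtain
\begin{eqnarray}
\xi^\dagger M\xi&\geqslant&cq^2|\xi|^2+A^2\left(2\Gamma|\xi_{\rm c}|^2-Cq|\xi_{\rm c}||\xi_{\rm s}|-Cq^2|\xi_{\rm s}|^2\right)\nonumber\\
&\geqslant&\frac c2\,q^2|\xi|^2+\Gamma A^2|\xi_{\rm c}|^2 .
\end{eqnarray}
Together with (\ref{eq:far}), this proves $L_+\geqslant0$. The only null vector among the Bloch waves is the translation mode at $\bq=0$.

In a commensurate periodic box, $L_\pm$ have discrete spectra. They are therefore coercive once the phase and translation modes are removed, and $\psi_A$ is a strict local minimum of $\Omega$ up to these symmetries. This proves (iii). The last statement of the theorem is the case $U'=U$.

\section{Outlook}

\subsection{A supersolid at arbitrarily low density}

The stripes found here are sheets that contain the polarization axis. To leading order in $A$, $h$ and $d$, their relative density modulation is proportional to $\sin z\,\cos[k_0(x-z\tan\alpha)]$, with $k_0\simeq\sqrt2\cos\alpha/h$. Their wavevector lies along the in-plane projection of the dipoles, at right angles to the roton of a thin film.

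The GPE is invariant under $\psi({\bds r})\to R^{-1}\psi({\bds r}/R)$, $V(z)\to R^{-2}V(z/R)$, $\mu\to R^{-2}\mu$, at fixed $a$ and $\add$. Enlarging the trap therefore lowers the density as $R^{-2}$ and preserves both the stripes and their stability. The relative size of the Lee-Huang-Yang term falls as $R^{-1}$. Unlike a supersolid stabilized by that term, the present state is not tied to a density set by the atomic species.

\subsection{Open questions}

The theorem is an existence result within mean-field theory. It concerns a specially designed trap and stripes of small contrast. The proof gives no numerical values for the number of layers or the width of the stable window, and the window may be narrow: in (\ref{eq:Gamma0}) the positive term exceeds the negative one by only about two percent. Other density profiles may do better.

We have not settled whether a harmonic trap, treated beyond the frozen-profile approximation, can support stable stripes. Nor does the proof cover dipoles exactly perpendicular to the film, for which $\chi=1$ and the rotons form a circle. Our result is therefore consistent with the calculations in~\cite{komineas,dutta}. It shows that the collapse found there is not a general consequence of the dipolar GPE.

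\appendix

\section{The thick-film limit}\label{app:thick}

In this appendix we prove that (\ref{eq:flat}) satisfies (R) and (L) for small $h$, at some $\lambda_h\to4\chi$. Throughout, $\lambda$ stays near $4\chi$ and constants do not depend on $h$. For $b\in H^1(I)$ define
\begin{equation}
\|b\|_h^2=\|b\|^2+\|hb'\|^2+\int\frac{p^2|\hat b|^2}{1+h^2p^2}\,\frac{\rmd p}{2\pi},
\end{equation}
where $b'$ is the derivative inside $I$. When $\bka$ lies in a compact set not containing the origin, $G_{\bka}[b]+C\|b\|^2$ is bounded above and below by multiples of $\|b\|_h^2$.

\paragraph{Uniform bound ---}
Split $b=b_<+b_>$ at $|p|=1/h$. The $H^1(\mathbb R)$ norm of $b_<$ is at most $C\|b\|_h$. On $I$ we have $\|b_>\|\leqslant Ch\|b\|_h$ and $\|b_>'\|\leqslant Ch^{-1}\|b\|_h$. The inequality $\sup|f|^2\leqslant C\|f\|(\|f\|+\|f'\|)$, applied to each part, gives
\begin{equation}
\sup|b|\leqslant C\|b\|_h .
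\label{eq:sup}
\end{equation}

\paragraph{Convergence of the forms ---}
Let $h\to0$, let $\bka$ tend to a non-zero limit, and let $\|b_h\|_h$ be bounded. Then $\int_{|p|>K}|\hat b_h|^2\leqslant C(K^{-2}+h^2)$, and the $b_h$ are supported in $I$, so a subsequence converges in $L^2$ to some $b$. By Fatou's lemma $\int p^2|\hat b|^2<\infty$. The extension of $b$ by zero is thus in $H^1(\mathbb R)$, which means $b\in H^1_0(I)$. Furthermore $hb_h'$ tends weakly to zero, so $(hb_h',b_h)\to0$. A second use of Fatou's lemma yields
\begin{equation}
\liminf\left(G_{\bka}[b_h]-H^{-1}\|hb_h'\|^2\right)\geqslant G^0_{\bka}[b].
\label{eq:liminf}
\end{equation}
Conversely, for a fixed $b\in H^1_0(I)$, dominated convergence gives
\begin{equation}
G_{\bka}[b]\to G^0_{\bka}[b].
\label{eq:recover}
\end{equation}
By the min-max principle, the $j$th eigenvalue of $G_{\bka}$ converges to $T-\lambda+\lambda j^2/S$, locally uniformly in $\lambda$ and $\bka\neq0$.

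\paragraph{Roton condition ---}
For $\kappa^2\geqslant\lambda+1$ we have $G_{\bka}[b]\geqslant\|b\|^2$. For $(1+2t^2)\kappa^2\leqslant1/3$, the denominator in (\ref{eq:Gk}) is at most $1/3+2h^2p^2$. The compactness argument above shows that the lower limit of $\inf_{\|b\|=1}\int p^2|\hat b|^2(1/3+2h^2p^2)^{-1}\rmd p/2\pi$ is at least $3$. Hence $G_{\bka}[b]\geqslant\lambda\|b\|^2$ in this region when $h$ is small. In the remaining annulus, (\ref{eq:e0}) gives uniform positivity outside any fixed neighbourhoods of $\pm\bka_0$.

Near $(\bka_0,4\chi)$, the form (\ref{eq:Gk}) extends holomorphically to complex $(\bka,\lambda)$, with derivatives bounded by $C\|b\|_h^2$. Its lowest eigenvalue $e_h(\bka,\lambda)$ is simple and separated from the others by a gap that does not close as $h\to0$. By analytic perturbation theory~\cite[chapter VII]{kato}, $e_h$ is holomorphic and bounded on a neighbourhood independent of $h$. By Vitali's theorem it converges to $T-\lambda+\lambda/S$ together with all its derivatives.

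The limit has a positive definite Hessian in $\bka$, and its $\lambda$-derivative is $-1/2$. For small $h$, the function $e_h$ therefore has a unique and non-degenerate minimum near $\bka_0$, and the minimum value is zero for one $\lambda_h\to4\chi$. The minimum point $\bka_h$ lies on the $x$ axis, by uniqueness and the symmetry $\kappa_y\to-\kappa_y$. The point $-\bka_h$ is treated by complex conjugation. Finally, at fixed $h$ the interaction is bounded on $L^2$. Combining the eigenvalue bound with the kinetic term then gives the bound in the stronger norm of (\ref{eq:R}).

\paragraph{Landau condition ---}
Let $b_h$ be the null vector at $(\bka_h,\lambda_h)$. With a suitable normalization, $b_h\to\sin z$ in $L^2$. It is uniformly bounded by (\ref{eq:sup}), and (\ref{eq:liminf}) implies that ${\bds\delta}={\bds D}b_h$ tends to zero in $L^2$. Put $\phi=\kappa_h(x-tz)/h$ and
\begin{equation}
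\eta_1=b_h\rme^{\rmi\phi}+{\rm c.c.},\qquad w=w_0+\left(w_2\rme^{2\rmi\phi}+{\rm c.c.}\right).
\end{equation}
The coefficient of $A^4$ in $\cG[A\eta_1+A^2w]$ is
\begin{equation}
\fl G_0[w_0]+2G_{2\bka_h}[w_2]-\left\langle w|{\bds D}\eta_1|^2+2\eta_1{\bds D}\eta_1\cdot{\bds D}w\right\rangle+\left\langle\eta_1^2|{\bds D}\eta_1|^2\right\rangle .
\label{eq:A4}
\end{equation}
Here ${\bds D}\eta_1={\bds B}\rme^{\rmi\phi}+{\rm c.c.}$, with ${\bds B}=\rmi{\bds c}\,b_h+{\bds\delta}$, ${\bds c}={\bds D}\phi$ and $|{\bds c}|^2\to T_0$. The last term of (\ref{eq:A4}) thus tends to $2T_0\|\sin^2z\|^2$. The average in the third term is the integral over $I$ of
\begin{eqnarray}
&&2|{\bds B}|^2w_0+4\,{\rm Re}(b_h^*{\bds\delta})\cdot{\bds D}w_0\nonumber\\
&&\qquad+\,2\,{\rm Re}\left[({\bds B}\cdot{\bds B})\,w_2^*+2b_h{\bds B}\cdot\left(-2\rmi{\bds c}\,w_2^*+{\bds D}w_2^*\right)\right].
\end{eqnarray}
By (\ref{eq:sup}), every term containing ${\bds\delta}$ is $o(1)(\|w_0\|_h+\|w_2\|_h)$. The term $\int b_h^2\,h\,w_2^{*\prime}$ is also $o(1)\|w_2\|_h$, as one sees by replacing $b_h^2$ with $\sin^2z$ and integrating by parts. What is left is
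\begin{equation}
\fl 2T_0(\sin^2z,w_0)+6T_0\,{\rm Re}(\sin^2z,w_2)+o(1)\left(\|w_0\|_h+\|w_2\|_h\right).
\end{equation}

For the zeroth harmonic,
\begin{equation}
G_0[w_0]=H^{-1}\|hw_0'\|^2+\lambda_h(h^{-2}-1)\|w_0\|^2 .
\end{equation}
This controls both $\|w_0\|_h^2$ and $h^{-2}\|w_0\|^2$, so minimizing over $w_0$ contributes $o(1)$. For the second harmonic, the lowest eigenvalue of $G_{2\bka_h}$ tends to $9T_0/4>0$, and hence $G_{2\bka_h}[w_2]\geqslant c\|w_2\|_h^2$. The minimizers are therefore bounded in $\|\cdot\|_h$. By (\ref{eq:liminf}) and (\ref{eq:recover}), the minimum over $w_2$ converges to the one in (\ref{eq:Gamma0}). The minimum of (\ref{eq:A4}) thus tends to $\Gamma^0>0$, which proves (L).

\section{The fine-lattice limit}\label{app:lattice}

We fix $h$, and hence $\gamma$, such that (\ref{eq:flat}) satisfies (R) and (L) at a density $\nu_h$, with roton wavevector $\bk_h$. We show that both conditions pass to the layered film as $d\to0$.

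\paragraph{A fixed function space ---}
We use the standard coordinate of one-dimensional homogenization,
\begin{equation}
\zeta(z)=\int_0^z\frac{\rmd z'}{HP(z'/d)} .
\end{equation}
It maps $I$ onto itself and satisfies $|\zeta-z|\leqslant d$. Write $f(z)=f_I(\zeta(z))$ on $I$. In the end intervals write $f=f_I(0)+\sqrt d\,f_-(s)$ and $f=f_I(\pi)+\sqrt d\,f_+(s)$, with $f_\pm(0)=0$. Then, exactly,
\begin{equation}
\fl \int_Jn|f'|^2\,\rmd z=\frac\nu H\int_I|f_I'|^2\,\rmd\zeta+\nu P(0)\sum_\pm\int_0^1\cos^2\left(\frac{\pi s}2\right)|f_\pm'|^2\,\rmd s .
\label{eq:exact}
\end{equation}
The triples $(f_I,f_-,f_+)$ thus form a Hilbert space $\cH$ independent of $d$. Its squared norm is $\|f_I\|^2_{H^1}$ plus the two integrals over $s$ in (\ref{eq:exact}).

\paragraph{Convergence of the remaining terms ---}
All other terms in $Q_{\bk}$, $\cE_3$ and $\cE_4$ have one of the forms
\begin{equation}
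\int ng_1,\qquad\int n^2g_1g_2,\qquad(ng_1,W_{\bk}\,ng_2),
\end{equation}
where each $g_i$ is a product of one or two profiles. Let these profiles range over the unit ball of $\cH$.

In the end intervals, the Cauchy-Schwarz inequality and the bound $\cos^2(\pi s/2)\int_0^s\cos^{-2}(\pi s'/2)\,\rmd s'\leqslant1$ give $n|f|^2\leqslant C$. The functions $ng_i$ are therefore bounded there. These intervals have length $d$, so their contribution vanishes uniformly.

On $I$ we have $|f(z)-f_I(z)|\leqslant\sqrt d$, and the $f_I$ lie in a compact set of continuous functions. The functions $P(z/d)$ and $P(z/d)^2$ converge weakly to $1$ and $F$. The operator $W_{\bk}$ is compact and depends continuously on $\bk$ in norm. Each term therefore converges, uniformly on the unit ball, to the corresponding term of (\ref{eq:flat}) evaluated on $f_I$.

The convergence is uniform for $\bk$ in bounded real sets and $\nu$ near $\nu_h$. It is also uniform in a complex neighbourhood of $(\bk_h,\nu_h)$, where the kernel (\ref{eq:W}) is holomorphic. In the limit, the components $f_\pm$ enter only through the positive term in (\ref{eq:exact}).

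\paragraph{Persistence of (R) and (L) ---}
Represent $Q_{\bk}$ by a bounded operator on $\cH$. It converges in norm to the operator of the flat film, completed by a positive block for $f_\pm$. At $(\bk_h,\nu_h)$ the limit is non-negative, and it is the sum of a coercive and a compact operator, so zero is a simple isolated eigenvalue. By (R), this eigenvalue has a positive definite Hessian in $\bk$. Its $\nu$-derivative is negative, because $Q=\nu Q^{\rm kin}+\nu^2Q^{\rm int}$ gives $\partial_\nu Q=-Q^{\rm kin}$ on a null vector.

The eigenvalue at finite $d$ converges to it together with its derivatives. For small $d$ there is thus a density $\nu_d\to\nu_h$ at which it has a non-degenerate minimum equal to zero. By symmetry this minimum lies at a point $\bk_0$ of the $x$ axis, and $\bk_0\to\bk_h$. For bounded $\bk$ away from $\pm\bk_h$, coercivity follows from the norm convergence. For large $k$ it follows from (\ref{eq:Q}), since $n$ and $U_{\bk}$ are bounded uniformly in $d$. This proves (R).

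Finally, $\Gamma$ is built from the null vector $f_0$, the inverses of the coercive forms $Q_0$ and $Q_{2\bk_0}$, and the cubic and quartic forms. All of these converge in norm. Hence $\Gamma$ converges to the Landau coefficient of the flat film, which is positive. This proves (L).

\end{document}
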